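\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmAlfa}{Theorem}
\renewcommand{\thethmAlfa}{\Alph{thmAlfa}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ndb}{\mathbb N}
\newcommand{\Kdb}{\mathbb K}
\newcommand{\Ap}{\mathsf{A}_p}
\newcommand{\Np}{\mathsf{N}_p}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\JJ}{\mathsf{J}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Universal families for $\Ap$ and $\Np$]{Universal families for asymptotic smoothness: a short proof}
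\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46B20. Secondary: 46B03, 46B06}
\keywords{Asymptotic smoothness, universality, finite dimensional decompositions}

\begin{abstract}
For $1<p\le\infty$, Causey and Lancien showed that the separable Banach spaces with property $\Ap$, or $\Np$, are exactly the subspaces, and exactly the quotients, of the members of an explicit family of spaces. We give a short and elementary proof. The main step is a Hahn--Banach argument that cuts an arbitrary functional into pieces whose sums are controlled by its local norms. We then give direct proofs of their two companion results: neither class has a universal member, and both are Borel.
\end{abstract}

\maketitle

\section{Introduction}

The properties $\Ap$ and $\Np$ measure the asymptotic smoothness of a Banach space through upper $\ell_p$ estimates in games of finite length. For each of them, Causey and Lancien \cite{CL} constructed a family of spaces that is universal, for embeddings and for quotient maps, among separable spaces with that property. Their proof adapts the one of Freeman, Odell, Schlumprecht and Zs\'ak \cite{FOSZ}. It starts from the theorems of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP} and of Zippin \cite{Zippin}, dualizes an infinite game, and goes through a series of blockings and perturbations based on \cite{Johnson} and \cite{JZ}. Our purpose is to prove the same theorem with none of these tools. Throughout, $1<p\le\infty$ and $q$ is the conjugate exponent.

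Section \ref{properties} contains the definitions, in a notation that treats both properties at once. Section \ref{tools} describes the Tsirelson type spaces $T_{M,q,\theta}$ and $U_{M,q,\theta}$ and the press down norms that appear in the theorem. The core of the paper is Section \ref{FDD}, where we prove the following statement on finite dimensional decompositions (FDDs) directly from the definitions.

\begin{thmAlfa}\label{thmA}
Let $X$ be a separable Banach space with $\Ap$ (resp.\ $\Np$). There are a constant $C$ and a Banach space $Z$ with a bimonotone FDD such that $X$ is isomorphic to a subspace and to a quotient of $Z$, and all blocks $n\le z_1<\dots<z_n$ satisfy
\[\Bigl\|\sum_{i=1}^n z_i\Bigr\|\le C\bigl\|(\|z_i\|)_{i=1}^n\bigr\|_p\qquad\Bigl(\text{resp. }\ \Bigl\|\sum_{i=1}^n z_i\Bigr\|\le Cn^{1/p}\max_i\|z_i\|\Bigr).\]
\end{thmAlfa}

The closest earlier construction is Schlumprecht's proof of Zippin's theorem \cite{Schlumprecht}, from which Causey \cite{CauseySummable,CauseyIllinois} deduced embedding theorems for $\Ap$. We borrow from \cite{Schlumprecht} the plan of building the larger space on overlapping blocks of a Markushevich type decomposition, and of norming it by functionals on $X$ that have been cut into pieces. In \cite{CL,FOSZ,Schlumprecht}, a functional is cut only at blocks where it nearly vanishes. These blocks come from a compactness argument of Johnson \cite{Johnson} and depend on the functional, so that further blockings and a summable sequence of errors are needed. The new point here, Lemma \ref{cut}, is that no smallness is required. Every functional can be cut exactly, at every block, at a cost bounded by its norm on that block, and upper estimates absorb this cost. The resulting space inherits the estimates of $X$ without any renorming.

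In Section \ref{universal} we deduce the universality theorem of \cite{CL}. Below, $W$ is Schechtman's space \cite{Schechtman}, $\JJ$ is its FDD, $\theta$ ranges over $(0,1)$, and $M$ ranges over the strictly increasing sequences in $\Ndb$.

\begin{thmAlfa}[Causey--Lancien]\label{thmB}
Let $V_{M,\theta}=T^*_{M,q,\theta}$ (resp.\ $V_{M,\theta}=U^*_{M,q,\theta}$). For a separable Banach space $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ has $\Ap$ (resp.\ $\Np$).
\item $X$ is isomorphic to a subspace of $W_\wedge^{V_{M,\theta}}(\JJ)$ for some $M$ and $\theta$.
\item $X$ is isomorphic to a quotient of $W_\wedge^{V_{M,\theta}}(\JJ)$ for some $M$ and $\theta$.
\end{enumerate}
The same pair $(M,\theta)$ can be used in (ii) and (iii).
\end{thmAlfa}

Beyond textbook functional analysis, the proof quotes only the defining property of $W$. The last two sections do not depend on Theorems \ref{thmA} and \ref{thmB}, and recover the other two results of \cite{CL}. In Section \ref{optimal}, one self-improving estimate replaces the games on Schreier families used there.

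\begin{thmAlfa}[Causey--Lancien]\label{thmC}
Let $Y$ be any Banach space with $\Np$. For all small enough $\theta$, the space $T^*_{\Ndb,q,\theta}$, which has $\Ap$, does not embed isomorphically into a quotient of $Y$.
\end{thmAlfa}

In Section \ref{descriptive} we observe that the value of each game is a Borel function of the space. This gives the next result without the characterizations of $\Ap$ and $\Np$ by Szlenk indices. For $p=\infty$, see also \cite{CDDK}.

\begin{thmAlfa}[Causey--Lancien]\label{thmD}
The separable spaces with $\Ap$ form a Borel class, and so do the separable spaces with $\Np$.
\end{thmAlfa}

\section{The properties and upper estimates}\label{properties}

The scalar field $\Kdb$ is $\mathbb R$ or $\mathbb C$, and $B_X$ is the closed unit ball of $X$. The letter $\PP$ stands for $\Ap$ or $\Np$. For $x_1,\dots,x_n\in X$ and $a\in\Kdb^n$, put
\[
\begin{array}{lll}
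\pi(x_1,\dots,x_n)=\max_{\|b\|_p\le1}\bigl\|\sum_i b_ix_i\bigr\|,\quad&\nu(a)=\|a\|_p&\text{if }\PP=\Ap,\\[2mm]
\pi(x_1,\dots,x_n)=n^{-1/p}\bigl\|\sum_i x_i\bigr\|,&\nu(a)=n^{1/p}\|a\|_\infty\quad&\text{if }\PP=\Np.
\end{array}
\]
Then $\pi$ is a seminorm bounded by $\sum_i\|x_i\|$. Also $\nu(a)\ge\|a\|_\infty$, and $\nu(a)$ does not increase when coordinates are deleted or decreased in modulus. By homogeneity, for subspaces $X_1,\dots,X_n$ of $X$,
\begin{equation}\label{homog}
\pi\le c\ \text{ on }\prod_i B_{X_i}\quad\Longleftrightarrow\quad\Bigl\|\sum_i x_i\Bigr\|\le c\,\nu(\|x_1\|,\dots,\|x_n\|)\ \text{ on }\prod_iX_i.
\end{equation}

Consider the following game of $n$ rounds. In round $i$, Player I names a weakly open neighborhood $O_i$ of $0$, and Player II answers with $x_i\in O_i\cap B_X$. A strategy for Player I is a map $\chi$, defined on the sequences in $B_X$ of length less than $n$, which prescribes $O_i=\chi(x_1,\dots,x_{i-1})$.

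\begin{definition}
Let $\gamma_n(X)$ be the infimum of those $c$ for which some strategy of Player I guarantees $\pi(x_1,\dots,x_n)\le c$, and let $\gamma(X)=\sup_n\gamma_n(X)$. The space $X$ has $\PP$ if $\gamma(X)<\infty$.
\end{definition}

In \cite{CL}, $\gamma(X)$ is written $\mathsf a_p(X)$ or $\mathsf n_p(X)$, according to the case.

In a space with an FDD, $Iz$ is the natural projection of $z$ onto the coordinates in an interval $I$. The FDD is \emph{bimonotone} if all these projections are contractions. We write $m\le z_1<\dots<z_n$ if those $z_i$ that are non-zero have successive finite supports contained in $[m,\infty)$. Given $M=(m_n)_{n\ge 1}$, we say that the FDD has \emph{$(C,M)$-upper estimates} if
\[\Bigl\|\sum_{i=1}^nz_i\Bigr\|\le C\,\nu(\|z_1\|,\dots,\|z_n\|)\quad\text{whenever } m_n\le z_1<\dots<z_n.\]
It is enough to check this for non-zero vectors. The next facts are well known, and we include proofs for completeness.

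\begin{lemma}\label{basic}\
\begin{enumerate}[(i)]
\item If $Z$ has a bimonotone FDD with $(C,M)$-upper estimates, then $Z$ has $\PP$ and its bounded block sequences are weakly null.
\item $\PP$ is invariant under isomorphisms. If $Y$ is a closed subspace of $X$, then $\gamma(Y)\le\gamma(X)$ and $\gamma(X/Y)\le3\gamma(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $k_0=m_n$. Player I plays $O_i=\{z:\|[1,k_{i-1}]z\|<1/n\}$ and, having seen $x_i$, takes $k_i>k_{i-1}$ with $\|(k_i,\infty)x_i\|<1/n$. Each $x_i$ is within $2/n$ of the block $(k_{i-1},k_i]x_i\in B_Z$, so $\pi(x_1,\dots,x_n)\le C+2$. If a bounded block sequence were not weakly null, suitably signed sums of $n$ far out terms would have norm of order $n$, whereas these norms are $O(n^{1/p})$.

$(ii)$ Only the last inequality needs an argument. Let $Q:X\to X/Y$ be the quotient map and $O$ an absolutely convex weak neighborhood of $0$ in $X$. We claim that $O'\cap B_{X/Y}\subset3Q(O\cap B_X)$ for some weak neighborhood $O'$ of $0$ in $X/Y$. Player I can then lift each move of Player II to $X$ and follow a strategy there, at the cost of a factor $3$.

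If the claim fails, there is a weakly null net $(Qx_\lambda)$ outside $3Q(O\cap B_X)$ with $\|x_\lambda\|\le5/4$. Passing to a subnet, we may assume that all differences $x_\lambda-x_\mu$ lie in $O$. By Mazur's theorem, some convex combination $x$ of the $x_\mu$ has $\|Qx\|$ so small that $Qx=Qu$ with $u\in O\cap\frac12B_X$. Then $Qx_\lambda=Q(x_\lambda-x+u)\in3Q(O\cap B_X)$, a contradiction.
\end{proof}

\section{Model spaces and press down norms}\label{tools}

The definitions in this section, and the convexity arguments that go with them, follow \cite{CL}. Fix $M=(m_n)$ and $\theta\in(0,1)$.

\subsection{Model spaces}
Let $(e_j)$ be the unit vector basis of $c_{00}$. Let $K$ be the smallest subset of $c_{00}$ that contains every $\lambda e_j$ with $|\lambda|\le1$ and satisfies
\begin{equation}\label{rule}
f_1,\dots,f_n\in K,\quad m_n\le f_1<\dots<f_n,\quad\nu(a)\le1\quad\Longrightarrow\quad\theta\sum_{i=1}^na_if_i\in K.
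\end{equation}
The completion of $c_{00}$ for the norm $\sup_{f\in K}|f(\cdot)|$ is denoted by $T_{M,q,\theta}$ if $\PP=\Ap$ and by $U_{M,q,\theta}$ if $\PP=\Np$. Let $V=V_{M,\theta}$ be its dual.

By induction, $K$ lies in $B_{c_0}$ and is stable under multiplying the coordinates by scalars of modulus at most $1$. So $(e_j)$ is normalized and $1$-unconditional in $V$. By the bipolar theorem, any $f\in B_V\cap c_{00}$ is in the closed convex hull of the elements of $K$ supported in $\supp f$. Hence \eqref{rule} shows that $(e_j)$ has $(1/\theta,M)$-upper estimates in $V$.

\subsection{Press down norms}
Let $W$ be a Banach space with a bimonotone FDD $\JJ$. For finitely supported $w$, let
\[[w]=\inf\Bigl\|\sum_i\|I_iw\|\,e_{\min I_i}\Bigr\|_V,\qquad\|w\|_\wedge=\inf\Bigl\{\sum_{j=1}^N[w_j]:w=\sum_{j=1}^Nw_j\Bigr\}.\]
The first infimum is over the partitions of $\Ndb$ into intervals $I_1<I_2<\cdots$. The second is over all $N$ and all finitely supported $w_j$. The completion for $\|\cdot\|_\wedge$ is $W^V_\wedge(\JJ)$. The norm $\|w\|_\wedge$ is at most $\|w\|$ and at least the norm of any one coordinate of $w$. Since $[Iw]\le[w]$ for every interval $I$, the sequence $\JJ$ is a bimonotone FDD of $W^V_\wedge(\JJ)$.

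\begin{lemma}\label{press}
The FDD $\JJ$ has $(2/\theta,M)$-upper estimates in $W_\wedge^V(\JJ)$.
\end{lemma}

\begin{proof}
Fix finite intervals $m_n\le S_1<\dots<S_n$ and $a\in\Kdb^n$ with $\nu(a)\le1$. We must show that $\|\sum_ia_iS_iw_i\|_\wedge\le2/\theta$ for finitely supported $w_i$ with $\|w_i\|_\wedge<1$. By convexity we may assume that $[w_i]<1$. Intersect a partition witnessing this inequality with $S_i$. This gives a partition $\mathcal I_i$ of $S_i$ and a vector $f_i=\sum_{I\in\mathcal I_i}\|Iw_i\|e_{\min I}$ supported in $S_i$. No coefficient has grown, and only the first one may have moved, so $\|f_i\|_V\le2$. Completing $\bigcup_i\mathcal I_i$ to a partition of $\Ndb$, we get
\[\Bigl[\sum_ia_iS_iw_i\Bigr]\le\Bigl\|\sum_i|a_i|f_i\Bigr\|_V\le\frac2\theta.\qedhere\]
\end{proof}

\section{Passing to a space with an FDD}\label{FDD}

In this section we prove Theorem \ref{thmA}. If $X$ is finite dimensional, $Z=c_0$ will do. So let $X$ be separable and infinite dimensional, let $\gamma(X)<c<\infty$, and put $C=3c+5$.

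\subsection{Coordinates on $X$}
We first build the strategies of Player I into a coordinate system, in the spirit of \cite{OS}. The associated projections need not be uniformly bounded.

\begin{lemma}\label{coord}
Put $E_k=\{0\}$ and $Y_k=X$ for $k\le0$. There are finite dimensional subspaces $E_0\subsetneq E_1\subsetneq\cdots$ with dense union, and closed subspaces $Y_0\supset Y_1\supset\cdots$, such that $X=E_k\oplus Y_k$ for all $k$ and, with
\[X_{k,l}=Y_{k-1}\cap E_l\qquad(0\le k\le l),\]
the following hold.
\begin{enumerate}[(a)]
\item $\|x\|\le2\|x+y\|$ for all $k$, $x\in E_{k-1}$ and $y\in Y_k$.
\item For $x\in X$ and $k\ge0$, there is $r_k(x)\in E_k$ with $x-r_k(x)\in Y_{k-1}$ and $\|r_k(x)\|\le2\|x\|$.
\item If $n-1\le k_0<\dots<k_n$ and $x_i\in X_{k_{i-1},k_i}$, then
\[\Bigl\|\sum_{i=1}^nx_i\Bigr\|\le C\,\nu(\|x_1\|,\dots,\|x_n\|).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u_k)$ be dense in $X$, and let $\chi_m$ be a strategy that guarantees $\pi\le c$ in the game of $m$ rounds. At step $k\ge1$ we are given $E_j,Y_j$ for $j<k$, and finite $\frac1i$-nets $D_{i,j}\subset B_{X_{i,j}}$ for $1\le i\le j<k$.

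The unit ball of the finite dimensional space $X/Y_{k-1}$ lies in the convex hull of finitely many points of norm less than $2$. Lift these points to $2B_X$. Let $E\supsetneq E_{k-1}$ be a finite dimensional subspace containing the lifts and $u_k$. Choose a closed finite codimensional $Y_k\subset Y_{k-1}$ such that
\begin{itemize}
\item $Y_k$ is annihilated by a finite subset of $B_{X^*}$ that norms $E$ within a factor $2$;
\item $Y_k\subset\chi_m(\sigma)$ for each $m\le k$ and each sequence $\sigma$ of length less than $m$ taken from the nets chosen so far.
\end{itemize}
This is possible because every weak neighborhood of $0$ contains a closed finite codimensional subspace. The first condition gives (a) and $E\cap Y_k=\{0\}$. Enlarge $E$ to a complement $E_k$ of $Y_k$, and choose the nets $D_{i,k}$. The lifts give (b).

For (c), split $\{3,\dots,n\}$ into its residue classes modulo $3$. Let $R$ be a non-empty class, and take $y_i\in D_{k_{i-1},k_i}$ for $i\in R$. Then $y_i\in Y_k$, where $k=k_{i-1}-1$ satisfies $k\ge n$ and $k>k_{i-3}$. So the earlier terms belong to nets chosen before step $k$, and $(y_i)_{i\in R}$ is a legal play against $\chi_{|R|}$. The nets have mesh at most $1/n$, so $\pi\le c+1$ on $\prod_{i\in R}B_{X_{k_{i-1},k_i}}$. Apply \eqref{homog} to each class, and add $x_1$ and $x_2$ by the triangle inequality. The total constant is $3(c+1)+2=C$.
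\end{proof}

Note that $X_{k,l}$ grows with the interval $[k,l]$, that $X_{k,k}\neq\{0\}$ for $k\ge1$, and that
\begin{equation}\label{diff}
r_l(x)-r_k(x)\in X_{k,l},\qquad\|r_l(x)-r_k(x)\|\le4\|x\|\qquad(0\le k<l).
\end{equation}
Call an FDD \emph{subordinate} if it is bimonotone and, whenever $0\le k_0<\dots<k_n$ and $\supp z_i\subset(k_{i-1},k_i]$,
\begin{equation}\label{sub}
\Bigl\|\sum_{i=1}^nz_i\Bigr\|\le\sup\Bigl\{\Bigl\|\sum_{i=1}^nx_i\Bigr\|:x_i\in X_{k_{i-1},k_i},\ \|x_i\|\le\|z_i\|\Bigr\}.
\end{equation}
By (c), a subordinate FDD has $(C,\Ndb)$-upper estimates. From now on only (a) and (b) are needed.

\subsection{The quotient map}
Here we use the norm of maximal partial sums, as in Pe\l czy\'nski \cite{Pelczynski}.

\begin{proposition}\label{quotient}
$X$ is isomorphic to a quotient of a space $Z_1$ with a subordinate FDD.
\end{proposition}

\begin{proof}
For finitely supported $z=(z(k))\in\prod_{k\ge1}X_{k-1,k}$, put $Qz=\sum_kz(k)$ and $\|z\|=\max_I\|QIz\|$, where $I$ runs over the intervals. The completion $Z_1$ has a bimonotone FDD, and $Q$ extends to a contraction from $Z_1$ into $X$. To get \eqref{sub}, take an interval $I$ at which the norm of $\sum_iz_i$ is attained, and put $x_i=QIz_i$.

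If $x\in E_N$, we may take $r_k(x)=x$ for $k\ge N$. By \eqref{diff}, the sequence $z=(r_k(x)-r_{k-1}(x))_{k\ge1}$ belongs to $Z_1$, with $Qz=x$ and $\|z\|\le4\|x\|$. So the closure of $Q(4B_{Z_1})$ contains $B_X$, and $Q$ is onto.
\end{proof}

\subsection{The embedding}
For $f\in X^*$, let $\|f\|_{k,l}$ be the norm of the restriction of $f$ to $X_{k,l}$. For $k\ge 1$, let $G_k=(E_{k-3}+Y_k)^\perp$, a non-zero finite dimensional subspace of $X^*$. We say that $f$ \emph{controls} a sequence $d=(d_k)\in\prod_{k\ge1}G_k$ if
\[\|d_{k+1}+\dots+d_l\|\le\|f\|_{k,l}\qquad\text{for all }0\le k<l.\]

\begin{lemma}\label{cut}
Every $f\in X^*$ controls a sequence $d$ such that $\sum_kd_k(x)=\frac1{16}f(x)$ for all $x\in\bigcup_NE_N$.
\end{lemma}

\begin{proof}
Let $k\ge0$. By (a), $\|y\|\le3\|x+y\|$ for $x\in E_{k-2}$ and $y\in X_{k,k}$. So the Hahn--Banach theorem provides $g_k\in X^*$ with
\[g_k=0\ \text{ on }E_{k-2},\qquad g_k=f\ \text{ on }X_{k,k},\qquad\|g_k\|\le3\|f\|_{k,k}.\]
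Let $P_k$ be the projection onto $E_k$ along $Y_k$, and put $s_k=(f-g_k)\circ P_k$. Then $s_0=0$, $s_k=f$ on $E_{k-2}$, and $s_k=0$ on $Y_k$. Hence the functionals $d_k=\frac1{16}(s_k-s_{k-1})$ lie in $G_k$ and have the required sum.

Now let $x\in B_X$. The vector $P_kx-r_k(x)=P_k(x-r_k(x))$ lies in $P_k(Y_{k-1})=X_{k,k}$, where $f-g_k$ vanishes. Therefore $s_k(x)=(f-g_k)(r_k(x))$, and for $k<l$,
\[(s_l-s_k)(x)=f\bigl(r_l(x)-r_k(x)\bigr)-g_l(r_l(x))+g_k(r_k(x)).\]
By \eqref{diff}, the modulus of this is at most $4\|f\|_{k,l}+6\|f\|_{l,l}+6\|f\|_{k,k}\le16\|f\|_{k,l}$.
\end{proof}

\begin{proposition}\label{embed}
$X$ is isomorphic to a subspace of a space $Z_2$ with a subordinate FDD.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the set of sequences controlled by some $f\in B_{X^*}$. For finitely supported $z=(z(k))\in\prod_{k\ge1}G_k^*$, put
\[\langle d,z\rangle=\sum_kz(k)(d_k),\qquad\|z\|=\sup_{d\in\mathcal D}|\langle d,z\rangle|.\]
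The supremum is finite since $\|d_k\|\le1$. It is a norm, since $f$ controls every sequence whose only non-zero term $d_k$ has norm at most $\|f\|_{k,k}$. Let $Z_2$ be the completion.

Suppose that $f\in B_{X^*}$ controls $d$, and let $I=(k,l]$. Let $f'$ be a norm preserving extension of $f|_{X_{k,l}}$, and let $d'$ be equal to $d$ on $I$ and to $0$ elsewhere. Then $f'$ controls $d'$. Indeed, if $(i,j]\cap I=(i',j']$ is non-empty, then
\[\|d'_{i+1}+\dots+d'_j\|\le\|f\|_{i',j'}=\|f'\|_{i',j'}\le\|f'\|_{i,j}.\]
Since $\|f'\|=\|f\|_{k,l}$, it follows that
\begin{equation}\label{local}
|\langle d,Iz\rangle|=|\langle d',z\rangle|\le\|f\|_{k,l}\,\|z\|.
\end{equation}
In particular $(G_k^*)$ is a bimonotone FDD of $Z_2$. Given $z_1,\dots,z_n$ as in \eqref{sub}, choose $x_i\in X_{k_{i-1},k_i}$ with $\|x_i\|\le\|z_i\|$ and $f(x_i)=\|f\|_{k_{i-1},k_i}\|z_i\|$. By \eqref{local},
\[\Bigl|\Bigl\langle d,\sum_iz_i\Bigr\rangle\Bigr|\le f\Bigl(\sum_ix_i\Bigr)\le\Bigl\|\sum_ix_i\Bigr\|,\]
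which proves \eqref{sub}.

For $x\in E_N$, the sequence $\iota x=(x|_{G_k})_k$ is supported in $[1,N+2]$, and $\langle d,\iota x\rangle=(d_1+\dots+d_{N+2})(x)$. The definition of $\mathcal D$ gives $\|\iota x\|\le\|x\|$. Lemma \ref{cut}, applied to a functional that norms $x$, gives $\|\iota x\|\ge\frac1{16}\|x\|$. So $\iota$ extends to an isomorphic embedding of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $Z=Z_1\oplus_\infty Z_2$, with the FDD $(X_{k-1,k}\oplus G_k^*)_{k\ge1}$. It is bimonotone and has $(C,\Ndb)$-upper estimates, because this is so in both summands.
\end{proof}

\begin{remark}
The same construction yields the FDD form of Zippin's theorem. Suppose only that $X^*$ is separable. In Lemma \ref{coord}, drop the strategies and (c), and take $Y_k$ inside the kernel of the $k$-th term of a dense sequence in $X^*$. Then $\|f|_{Y_k}\|\to0$ for all $f\in X^*$. The set $\mathcal D$ is compact in the product topology, since the seminorms $\|\cdot\|_{k,l}$ are weak$^*$ continuous, and $Z_2$ is a subspace of $C(\mathcal D)$. By \eqref{local}, bounded block sequences tend to $0$ pointwise on $\mathcal D$, hence weakly. So the FDD of $Z_2$ is shrinking.
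\end{remark}

\section{The universal families}\label{universal}

We use Schechtman's theorem \cite{Schechtman} in the same form as \cite{CL}. It provides a Banach space $W$ with a bimonotone FDD $\JJ=(J_m)$ and the following property. For every Banach space $Z$ with a bimonotone FDD $(H_n)$, there are a strictly increasing sequence $M=(m_n)$ and an operator $A:Z\to W$ such that $A(H_n)=J_{m_n}$ for all $n$, $\frac12\|z\|\le\|Az\|\le2\|z\|$ for all $z$, and the projection $P_M$ of $W$ onto the coordinates in $M$ has norm $1$.

The next proof rests on an induction over the set $K$, a device that \cite{CL} applies to an infinite game.

\begin{proposition}\label{complemented}
Let $Z$ have a bimonotone FDD with $(C,\Ndb)$-upper estimates, where $C>1$. Let $M$ be as above and $0<\theta\le1/C$. Then $Z$ is isomorphic to a complemented subspace of $W_\wedge^{V}(\JJ)$, where $V=V_{M,\theta}$.
\end{proposition}

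\begin{proof}
Let $B=A^{-1}P_M:W\to Z$. Then $\|B\|\le2$ and $BA$ is the identity of $Z$. For finitely supported $z$ we have $\|Az\|_\wedge\le\|Az\|\le2\|z\|$. So it suffices to prove that $\|Bw\|\le2\|w\|_\wedge$ for finitely supported $w$. By the triangle inequality, this follows from $\|Bw\|\le2[w]$.

Fix a partition $I_1<I_2<\cdots$ of $\Ndb$. Define a linear map $L:c_{00}\to Z$ by
\[Le_{\min I_i}=\frac{BI_iw}{2\|I_iw\|}\quad\text{if }I_iw\neq0,\]
and $Le_j=0$ for all other $j$. Then $\|Le_j\|\le1$ for all $j$. Since $BI_iw$ is supported in $\{k:m_k\in I_i\}$, the relation $m_n\le f_1<\dots<f_n$ implies $n\le Lf_1<\dots<Lf_n$. As $\theta C\le1$, the set $L^{-1}(B_Z)$ is therefore stable under the rule \eqref{rule}. So it contains $K$, and hence $B_V\cap c_{00}$. Consequently
\[\|Bw\|=2\Bigl\|L\sum_i\|I_iw\|e_{\min I_i}\Bigr\|\le2\Bigl\|\sum_i\|I_iw\|e_{\min I_i}\Bigr\|_V.\]
It remains to take the infimum over all partitions.
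\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Theorem \ref{thmA} and Proposition \ref{complemented} show that (i) implies (ii) and (iii), with the same $M$ and $\theta$. Conversely, by Lemmas \ref{press} and \ref{basic}, every space isomorphic to a subspace or to a quotient of $W_\wedge^{V_{M,\theta}}(\JJ)$ has $\PP$.
\end{proof}

\section{No single space is universal}\label{optimal}

The space $T=T_{\Ndb,q,\theta}$ is the $q$-convexification of the Tsirelson space with parameter $\theta^q$; see \cite{CasazzaShura,FJ}. It is reflexive, so $T^*$ has $\Ap$ and its bounded block sequences are weakly null, by Section \ref{tools} and Lemma \ref{basic}. Disjointly supported vectors of $T$ satisfy $\|\sum_jy_j\|^q\le\sum_j\|y_j\|^q$, and
\begin{equation}\label{implicit}
\|y\|^q=\max\Bigl\{\|y\|_\infty^q,\ \theta^q\sup_{n\le I_1<\dots<I_n}\sum_{i=1}^n\|I_iy\|^q\Bigr\}.
\end{equation}
We write $\mathsf n_p$ for $\gamma$ in the case $\PP=\Np$. The computation below is the classical one for averages of rapidly increasing lengths; compare \cite{OTW} and \cite[Section 7]{CL}.

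\begin{proposition}\label{renorm}
If $|\cdot|$ is an equivalent norm on $T^*$ and $\mathsf n_p(T^*,|\cdot|)<c$, then $3\theta c^2\ge1$.
\end{proposition}

\begin{proof}
An \emph{$(\alpha,\beta)$-system} is a pair of block sequences $(x_j)$ in $T^*$ and $(y_j)$ in $T$ with
\[\supp x_j=\supp y_j,\qquad x_j(y_j)=1,\qquad|x_j|\le\alpha,\qquad\|y_j\|\le\beta.\]
The unit vectors form such a system for some $(\alpha,\beta)$. By the equivalence of the norms, $\alpha\beta$ is bounded away from $0$ over all systems. So it is enough to turn an $(\alpha,\beta)$-system into a $(c^2\alpha,3\theta\beta)$-system.

For $F\subset\Ndb$ of cardinality $N$, let $x_F=N^{-1/p}\sum_{j\in F}x_j$ and $y_F=N^{-1/q}\sum_{j\in F}y_j$. Then $x_F(y_F)=1$ and $\|y_F\|\le\beta$. Since $(x_j)$ is weakly null, Player II can always answer with a far out term of $(x_j/\alpha)$. So for each $N$ there are such sets $F$, with $\min F$ arbitrarily large, for which $|x_F|\le c\alpha$. Moreover, for intervals $I_1<\dots<I_n$, at most $n+N$ pairs $(i,j)$ with $j\in F$ satisfy $I_iy_j\ne0$. Thus
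\begin{equation}\label{long}
\sum_{i=1}^n\|I_iy_F\|^q\le2\beta^q\qquad\text{if }n\le N.
\end{equation}

Choose such sets $F_1<F_2<\cdots$ with $\#F_{j+1}\ge\max\supp y_{F_j}$. The vectors $x'_j=x_{F_j}$ and $y'_j=y_{F_j}$ form a $(c\alpha,\beta)$-system. Average this system in turn, over successive sets of a fixed cardinality $N\ge\theta^{-q}$, to get a $(c^2\alpha,\beta)$-system. We check that each of its vectors $y=N^{-1/q}\sum_{j\in F}y_j'$ has norm at most $3\theta\beta$.

Clearly $\|y\|_\infty\le\theta\beta$. Let $n\le I_1<\dots<I_n$ be intervals, not all disjoint from $\supp y$. Let $j_0$ be the least $j\in F$ such that $\supp y'_j$ meets one of them. Then $n\le\max\supp y'_{j_0}\le\#F_j$ for all $j>j_0$. Using \eqref{implicit} for $j=j_0$ and \eqref{long} for $j>j_0$, we get
\[\theta^q\sum_{i=1}^n\|I_iy\|^q\le\frac{\theta^q}N\sum_{j\in F}\sum_{i=1}^n\|I_iy'_j\|^q\le\frac{\beta^q}N+2\theta^q\beta^q\le3\theta^q\beta^q.\]
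By \eqref{implicit}, $\|y\|\le3\theta\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $T^*$ embeds into a quotient of $Y$, Lemma \ref{basic} gives an equivalent norm on $T^*$ for which $\mathsf n_p\le3\,\mathsf n_p(Y)$. By Proposition \ref{renorm}, $27\,\theta\,\mathsf n_p(Y)^2\ge1$. This fails for small $\theta$.
\end{proof}

\section{Complexity of the two classes}\label{descriptive}

As in \cite{Bossard}, let $\mathsf{SB}$ be the set of closed subspaces of $C(2^\Ndb)$, with the Effros--Borel structure. A class of separable spaces is called Borel if its members in $\mathsf{SB}$ form a Borel set. The Kuratowski--Ryll-Nardzewski theorem \cite[Theorem 12.13]{Kechris}, followed by the radial retraction onto the unit ball, gives Borel maps $u_i:\mathsf{SB}\to C(2^\Ndb)$ such that $(u_i(X))_{i\ge1}$ is dense in $B_X$ for every $X$. The following elementary lemma lets us avoid quantifying over weak neighborhoods.

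\begin{lemma}\label{closure}
Let $S$ be a subset of a Banach space $X$. Then $0$ is not in the weak closure of $S$ if and only if there is $N\in\Ndb$ such that every finite subset of $S$ is a union of at most $N$ sets whose convex hulls are at distance at least $1/N$ from $0$.
\end{lemma}

\begin{proof}
The first condition means that, for some $N$, there are $f_1,\dots,f_N\in B_{X^*}$ with $\max_i\operatorname{Re}f_i\ge1/N$ on $S$. For a fixed $N$, by weak$^*$ compactness, such functionals exist for $S$ if and only if they exist for each finite subset of $S$. By the separation theorem, this is the second condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
It suffices to show that each $\gamma_n$ is Borel on $\mathsf{SB}$. Define functions $\varphi_j^X$ on $B_X^j$ by $\varphi^X_n=\pi$ and
\[\varphi^X_{j-1}(\sigma)=\inf_O\ \sup_{x\in O\cap B_X}\varphi^X_j(\sigma,x),\]
where $O$ runs over the weakly open neighborhoods of $0$. They are $1$-Lipschitz in each variable. If $\varphi_0^X<t$, Player I can keep $\varphi_j^X<t$ throughout the game. If $\varphi_0^X>t$, Player II can keep $\varphi_j^X>t$. Hence $\varphi_0^X=\gamma_n(X)$.

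We show by downward induction on $j$ that $X\mapsto\varphi_j^X(u_{i_1}(X),\dots,u_{i_j}(X))$ is Borel for all $i_1,\dots,i_j$. This is clear for $j=n$. Assume it for $j$, and let $\sigma=(u_{i_1}(X),\dots,u_{i_{j-1}}(X))$. By density and continuity, $\varphi_{j-1}^X(\sigma)<t$ if and only if, for some rational $r<t$, the weak closure of
\[\{u_i(X):i\in\Ndb,\ \varphi^X_j(\sigma,u_i(X))>r\}\]
does not contain $0$. By Lemma \ref{closure}, this is obtained from Borel conditions on $X$ by quantifying over $r$, over $N$, over finite sets of indices and their partitions, and over rational convex combinations. All these quantifiers are countable, so the condition is Borel.
\end{proof}

\end{document}
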